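\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Coupling $\Lambda$-Fleming-Viot processes with superprocesses]
{Coupling $\Lambda$-Fleming-Viot processes with superprocesses in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

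\begin{abstract}
The $\Lambda$-Fleming-Viot process models a population of constant size whose genealogy is a $\Lambda$-coalescent. It lacks the branching property, but it is expected to have the same fine structure as the superprocess whose branching mechanism is determined by $\Lambda$. We prove that for every probability measure $\Lambda$ on $[0,1]$, every spatial motion and every initial distribution, the two processes can be coupled so that, for all $t$, the expected total variation distance between the two random measures at time $t$ is at most $C\sqrt t$. The constant is absolute, the order is optimal, and no time change is involved. Consequently, every almost sure property of the states of the superprocess that is closed in total variation passes to the $\Lambda$-Fleming-Viot process. For Brownian spatial motion in high dimensions we deduce the exact packing gauge of the occupation measure, and an integral test showing that the states of Beta-Fleming-Viot processes are not Hausdorff measures.
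\end{abstract}
\maketitle

\section{Introduction}
In a large population of constant size, small families hardly feel the constraint on the total size and reproduce almost independently. Such a population should therefore look, on small scales, like a branching population. This principle lies behind many results on coalescents and on measure-valued processes.

Several theorems give it a precise form. Etheridge and March \cite{EM} and Perkins \cite{P92} obtained the classical Fleming-Viot process by conditioning a Dawson-Watanabe superprocess on its total mass. Birkner et al. \cite{Seven} showed that a normalized continuous-state branching population becomes a $\Lambda$-Fleming-Viot process after a time change precisely when the branching is stable, in which case $\Lambda$ is a Beta distribution or $\delta_0$. Berestycki, Berestycki and Schweinsberg \cite{BBS} embedded Beta-coalescents in stable trees. For other $\Lambda$ the known relations are weaker. Bertoin and Le Gall \cite{BLG} attached a branching mechanism $\psi$ to $\Lambda$ and proved small-time scaling limits under regular variation. Berestycki, Berestycki and Limic \cite{BBL10} expressed the speed of coming down from infinity through $\psi$. In \cite{BBL14}, which is the work closest to this paper, they coupled the lookdown constructions of the two populations and compared their numbers of ancestors at small times.

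The situation is less satisfactory when the individuals move. The time changes above also act on the motion, so that even in the stable case they do not in general produce the desired process. Blath \cite{Blath} proposed to use the stable connection to derive path properties of Fleming-Viot processes from those of superprocesses. In practice these properties have been established one at a time. Dawson and Hochberg \cite{DH} proved compactness of the classical Fleming-Viot support. For classes of $\Lambda$, Liu and Zhou obtained compactness and dimension bounds \cite{LZ1,LZ2}, exact moduli of continuity \cite{LZ3}, and the speed at which an unbounded initial support comes down from infinity \cite{LZ4}. Hughes and Zhou \cite{HZ} proved instantaneous propagation for motions with jumps. They pointed out that Blath's approach is confined to Beta-coalescents, and raised the problem of obtaining for Fleming-Viot processes the more precise theorems known for superprocesses, such as those on exact Hausdorff measure \cite{P89,DP}.

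In this paper we prove a relation that holds for every $\Lambda$ and every spatial motion. Let $X$ be the $\Lambda$-Fleming-Viot process, where $\Lambda([0,1])=1$. Let $Y$ be the superprocess with branching mechanism $\psi$ and with the same motion and initial measure. Theorem \ref{th:main} provides a coupling of the two processes such that
\begin{equation}\label{eq:main}
\E\,\|X(t)-Y(t)\|\leq 800\sqrt t\qquad\text{for all }t\geq0,
\end{equation}
where $\|\cdot\|$ is the total variation norm. To our knowledge this is new even for the classical Fleming-Viot process.

The content of \eqref{eq:main} lies in the norm. In a weak metric, both measures are trivially close to the initial one for small $t$. But they are typically carried by thin random fractals, and then independent copies are mutually singular. The bound says that the two fractals can be made to coincide, together with the mass they carry, up to an error of order $\sqrt t$. It is uniform in the initial measure, so the Markov property turns it into an exact statement at all times. Every almost sure property of the states of $Y$ that is preserved by total variation limits holds for the states of $X$ (Theorem \ref{th:transfer}). This covers the upper and lower densities at typical points for any gauge, with their exact constants. It does not cover sets of zero mass or exceptional times.

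We give two applications to Brownian spatial motion in high dimensions. When $\psi$ is regularly varying with index in $(1,2]$, a theorem of Duhalde and Duquesne \cite{DD} yields the exact packing gauge for the occupation measure of $X$. When $\Lambda$ is of Beta$(2-\beta,\beta)$ type with $1<\beta<2$, we obtain an integral test for the upper density of $X(t)$. It shows that the description of super-Brownian motion as a Hausdorff measure on its support has no analogue for these processes.

The proof uses lookdown representations with real-valued levels, an idea due to Kurtz and Rodrigues \cite{KR} and developed by Etheridge and Kurtz \cite{EK}. For $Y$ we use a representation of their type. For $X$ we construct one in which the levels follow the same deterministic flow as those of $Y$, and the constraint on the total mass is absorbed in a random density of levels. At level $\ell$ this density is pulled back to $1$ at rate $\psi'(\ell)$. With this choice the two particle systems disagree at level $\ell$ at a rate of order $1+\sqrt{\psi'(\ell)}$. On the other hand, if $\ell$ is the level of the ancestor of a typical individual $r$ units of time earlier, then $\psi'(\ell)$ is at most of order $1/r$, whatever $\Lambda$ is. Integrating $r^{-1/2}$ gives \eqref{eq:main}.

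Section \ref{sec:2} introduces the two processes, reduces the problem to finite reproduction rates, and describes the lookdown representation of the superprocess. Section \ref{sec:3} contains the coupling and its consequences. The reduction is proved in the Appendix.

The letters $C$ and $c$ stand for positive constants that may change between occurrences. We write $M(E)$ and $M_1(E)$ for the finite measures and the probability measures on $E$, and $\langle m,f\rangle=\int f\,\dd m$. For a signed measure, $\|m\|=|m|(E)$. The $L^2$ norm of a random variable is $\|\cdot\|_2$, and $a^{\pm}$ are the positive and negative parts of $a$.

\section{Preliminaries}\label{sec:2}
\subsection{$\Lambda$-coalescent and its branching mechanism}
Let $\Lambda$ be a probability measure on $[0,1]$. In the $\Lambda$-coalescent of Pitman \cite{Pit} and Sagitov \cite{Sag}, when there are $b$ blocks, any given $k\geq2$ of them merge at rate
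$$\lambda_{b,k}=\int_{[0,1]}z^{k-2}(1-z)^{b-k}\Lambda(\dd z).$$
We do not assume that the coalescent comes down from infinity. Put $\nu(\dd z)=z^{-2}\Lambda(\dd z)$ on $(0,1]$ and
$$\psi(q)=\Lambda(\{0\})\frac{q^2}{2}+\int(e^{-qz}-1+qz)\,\nu(\dd z),\qquad q\geq0.$$
The function $\psi'$ is strictly increasing and concave, and $\psi(0)=\psi'(0)=0$. Hence
\begin{equation}\label{eq:psi}
\psi(q)\leq q\psi'(q),\qquad q\psi''(q)\leq\psi'(q),\qquad \psi'(Kq)\leq K\psi'(q)\quad\text{for }K\geq1.
\end{equation}

\subsection{$\Lambda$-Fleming-Viot process and the associated superprocess}\label{sec:def}
The spatial motion is a conservative Markov process with c\`adl\`ag paths in a Polish space $E$ and with Borel semigroup $(P_t)$.

The \emph{$\Lambda$-Fleming-Viot process} $X$ is the Markov process in $M_1(E)$ with the following moment measures. Given $X(0)=\mu$, run the $\Lambda$-coalescent from $n$ singletons for time $t$. Give the roots of the resulting forest independent locations with law $\mu$, and run the spatial motion from the roots to the leaves, independently along different branches. Then $\E_\mu[X(t)^{\otimes n}]$ is the law of the locations of the $n$ leaves. This is the process given by the lookdown construction of Donnelly and Kurtz \cite{DK}.

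The \emph{associated superprocess} $Y$ is the Markov process in $M(E)$ such that, for bounded Borel $f\geq0$,
\begin{equation}\label{eq:V}
\E_\mu e^{-\langle Y(t),f\rangle}=e^{-\langle\mu,V_tf\rangle},\qquad
V_tf+\int_0^tP_{t-s}\,\psi(V_sf)\,\dd s=P_tf .
\end{equation}
Here $0\leq V_tf\leq P_tf$; see Li \cite{Li}. Both $X(t)$ and $Y(t)$ have mean measure $\mu P_t$. We take both processes to be right continuous in the weak topology, as is possible, for instance, for a Feller motion and for its path-valued process.

\subsection{Reduction to finite reproduction rates}
The constructions below are carried out under a temporary restriction.

\begin{assumption}\label{as:finite}
There is $\epsilon>0$ such that $\Lambda([0,\epsilon))=0$.
\end{assumption}

Under this assumption $\nu$ is finite and both processes are piecewise deterministic. Put $\bar z=\int z\,\nu(\dd z)$. The process $X$ has an \emph{event} of size $z$ at location $x$ at rate $\nu(\dd z)X(t-)(\dd x)$, and it evolves by
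\begin{equation}\label{eq:X}
m\mapsto(1-z)m+z\delta_x\ \text{ at an event},\qquad m\mapsto mP_s\ \text{ over a time $s$ without events}.
\end{equation}
The process $Y$ has such an event at rate $\nu(\dd z)Y(t-)(\dd x)$, and it evolves by
\begin{equation}\label{eq:Y}
m\mapsto m+z\delta_x\ \text{ at an event},\qquad m\mapsto e^{-\bar zs}mP_s\ \text{ over a time $s$ without events}.
\end{equation}
Each has finitely many events in bounded time intervals. The next proposition is proved in the Appendix.

\begin{proposition}\label{pro:reduction}
Fix the spatial motion and $\mu\in M_1(E)$. Suppose that for every $\Lambda$ satisfying Assumption \ref{as:finite}, the processes $X$ and $Y$ started from $\mu$ admit a coupling that satisfies \eqref{eq:main}. Then the same is true for every probability measure $\Lambda$ on $[0,1]$.
\end{proposition}

\subsection{Lookdown representation for the superprocess}\label{sec:Ysystem}
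Assumption \ref{as:finite} is in force from here until the statement of Theorem \ref{th:main}. Thus
$$\psi'(\ell)=\int z(1-e^{-z\ell})\,\nu(\dd z)\leq\bar z,\qquad \psi''(\ell)=\int z^2e^{-z\ell}\,\nu(\dd z).$$

A \emph{particle} has a location in $E$ and a level in $(0,\infty)$. Locations follow independent copies of the spatial motion. Levels follow the flow $(\varphi_s)_{s\in\R}$ defined by
$$\partial_s\varphi_s(\ell)=\psi(\varphi_s(\ell)),\qquad\varphi_0(\ell)=\ell.$$
Since $\psi$ is Lipschitz, each $\varphi_s$ is a bijection of $(0,\infty)$, and
\begin{equation}\label{eq:jac}
\partial_\ell\varphi_s(\ell)=\exp\Big(\int_0^s\psi'(\varphi_r(\ell))\,\dd r\Big).
\end{equation}
We write $\cD$ for differentiation along the flow, so that $\frac{\dd}{\dd s}f_s(\varphi_s(\ell))=(\cD f_s)(\varphi_s(\ell))$. We write $m\otimes f$ for the measure $m(\dd x)f(\ell)\dd\ell$ on $E\times(0,\infty)$.

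Both of our lookdown representations rest on the following lemma.

\begin{lemma}\label{le:filter}
Let $m\in M(E)$. Let $w_0(\ell)$, $\iota_s(\ell)$, $\kappa_s(\ell)$ and $b_s(\ell,z)$ be deterministic nonnegative Borel functions, bounded for $s$ in bounded sets. Start from a Poisson system of particles with intensity $m\otimes w_0$, and add independent Poisson immigration with intensity $\dd s\,(mP_s\otimes\iota_s)$. Independently of the others, a particle at level $\ell$ is removed at rate $\kappa_s(\ell)$ and rings with mark $z$ at rate $b_s(\ell,z)\nu(\dd z)$. Let $w$ solve
\begin{equation}\label{eq:filter}
\cD w_s=\iota_s-\Big(\psi'+\kappa_s+\int b_s(\cdot,z)\,\nu(\dd z)\Big)w_s,
\end{equation}
and suppose that $\iint w_s(\ell)b_s(\ell,z)\,\dd\ell\,\nu(\dd z)$ is locally bounded in $s$.

Then the time, location, level and mark of the first ring have hazard measure
\begin{equation}\label{eq:hazard}
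\dd s\;mP_s(\dd x)\;w_s(\ell)b_s(\ell,z)\,\dd\ell\;\nu(\dd z).
\end{equation}
Given that there is no ring up to time $s$, the particles present at time $s$ form a Poisson system with intensity $mP_s\otimes w_s$. Given that the first ring is $(s,x,\ell,z)$, the same holds for the particles other than the ringing one.
\end{lemma}

\begin{proof}
The life histories of the particles form a Poisson point process. The motion of a particle is independent of its level and its clocks. By \eqref{eq:jac} and \eqref{eq:filter}, the particles that are present at time $s$ and have not yet rung therefore have mean measure $mP_s\otimes w_s$. It follows that the first rings of the individual particles form a Poisson process with intensity \eqref{eq:hazard}, which gives the first assertion. The histories with a ring by time $s$ are independent of those without one, which gives the second. The third follows from the second and Mecke's formula.
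\end{proof}

Fix $\mu\in M_1(E)$. The \emph{$Y$-system} starts from a Poisson system with intensity $\mu\otimes1$. A particle at level $\ell$ rings with mark $z$ at rate $ze^{-z\ell}\nu(\dd z)$. It then has children at its own location, whose levels form a Poisson process of rate $z$ on $(\ell,\infty)$. No particle is ever removed. We count each ring as an event of size $z$ at the location of the parent, and define $Y$ from these events by $Y(0)=\mu$ and \eqref{eq:Y}. The next result is a version of the representation in \cite{KR}.

\begin{proposition}\label{pro:Y}
The process $Y$ is the associated superprocess. Given the times, sizes and locations of its events up to time $t$, the particles at time $t$ form a Poisson system with intensity $Y(t)\otimes1$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{le:filter} with $w_0=1$, $\iota=\kappa=0$ and $b=ze^{-z\ell}$. Then $w_s=e^{-\bar zs}$, and \eqref{eq:hazard} equals $\dd s\,Y(s-)(\dd x)\,ze^{-z\ell}\dd\ell\,\nu(\dd z)$. So the first event has the required rate. Given its time, size and location, the level of the parent is exponential with parameter $z$. The levels of the parent and its children thus form a Poisson process of rate $z$ on $(0,\infty)$, independent of the other particles. Hence the system just after the event is Poisson with intensity $(Y(s-)+z\delta_x)\otimes1$. The argument can now be repeated from one event to the next.
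\end{proof}

We also need to locate the ancestor of a typical individual. Start the dynamics of the $Y$-system from a single particle at level $\ell$. For $R>0$, let $h_r^R(\ell)$ be $R^{-1}$ times the expected number of particles with level at most $R$ at time $r$.

\begin{lemma}\label{le:ancestor}
For all $r,R>0$,
$$\int_0^\infty h_r^R(\ell)\,\dd\ell=1\qquad\text{and}\qquad\int_0^\infty\sqrt{\psi'(\ell)}\,h_r^R(\ell)\,\dd\ell\leq r^{-1/2}.$$
\end{lemma}

\begin{proof}
A particle at level $q$ produces children at any level $q'>q$ with mean intensity $\psi''(q)\,\dd r\,\dd q'$. So, for a bounded initial density, the mean density of levels solves
$$\cD n_r(q')=-\psi'(q')n_r(q')+\int_0^{q'}\psi''(q)n_r(q)\,\dd q.$$
Since $\int_0^\infty\psi''=\bar z<\infty$, it is the only solution that is bounded on bounded time intervals. For $\ell\geq0$ and $n_0=\mathbf 1_{(\ell,\infty)}$, substitution shows that this solution is
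$$n_r=\gamma_r\mathbf 1_{(\varphi_r(\ell),\infty)},\qquad \gamma_r=\exp\Big(-\int_0^r\psi'(\varphi_s(\ell))\,\dd s\Big).$$
Therefore
$$\int_\ell^\infty h_r^R(q)\,\dd q=\gamma_r\big(1-\varphi_r(\ell)/R\big)^+\leq e^{-r\psi'(\ell)},$$
with equality for $\ell=0$. Thus $h_r^R$ is a probability density, under which $\psi'$ is stochastically dominated by an exponential variable with mean $1/r$. Jensen's inequality completes the proof.
\end{proof}

\section{Coupling in total variation for $\Lambda$-Fleming-Viot process}\label{sec:3}
\subsection{A lookdown representation with a random density of levels}
For $z\in(0,1]$ put
$$y=y(z)=\frac{z}{1-z}\,\mathbf 1_{\{z\leq1/2\}},\qquad \bar y=\int y\,\nu(\dd z),\qquad \chi(q)=\int y(1-e^{-yq})\,\nu(\dd z).$$
For $z\leq1/2$ we have
\begin{equation}\label{eq:y}
z\leq y\leq z+2z^2\leq 2z,\qquad m+y\delta_x=(1+y)\big((1-z)m+z\delta_x\big).
\end{equation}
The last identity says that a Fleming-Viot event is a branching event followed by a normalization, as in \cite{Seven}.

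Given a locally finite sequence of events with times $t_j$ and sizes $z_j$, define
$$\cE_t=e^{-\bar yt}\prod_{t_j\leq t}\big(1+y(z_j)\big).$$
For $\ell>0$ let $\pi_\ell$ be the measure on $(0,\infty)$ with tails
$$\pi_\ell((r,\infty))=\exp\Big(-\int_0^r\psi'(\varphi_{-s}(\ell))\,\dd s\Big).$$
By \eqref{eq:psi}, the derivative of $s\mapsto1/\psi'(\varphi_{-s}(\ell))$ is $\psi\psi''/(\psi')^2\leq1$. Hence $\psi'(\varphi_{-s}(\ell))\geq\psi'(\ell)/(1+s\psi'(\ell))$. So $\pi_\ell$ is a probability measure, and
\begin{equation}\label{eq:tail}
\pi_\ell((r,\infty))\leq\frac{1}{1+r\psi'(\ell)}.
\end{equation}
The \emph{density of levels} and its integral are
\begin{equation}\label{eq:w}
w_t(\ell)=\int_0^\infty\frac{\cE_t}{\cE_{(t-r)^+}}\,\pi_\ell(\dd r),\qquad W_t(\ell)=\int_0^\ell w_t(q)\,\dd q.
\end{equation}
On bounded time intervals $w$ is bounded away from $0$ and $\infty$, uniformly in $\ell$. Along a trajectory $\ell_s=\varphi_s(\ell_0)$, formula \eqref{eq:w} reads
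$$w_t(\ell_t)=\cE_t\Big(e^{-\int_0^t\psi'(\ell_r)\dd r}+\int_0^t\psi'(\ell_s)\,e^{-\int_s^t\psi'(\ell_r)\dd r}\,\cE_s^{-1}\,\dd s\Big).$$
Therefore $w_0=1$, and
\begin{equation}\label{eq:wdyn}
w_t=(1+y)w_{t-}\ \text{ at an event},\qquad \cD w_t=-\bar yw_t-\psi'\,(w_t-1)\ \text{ between events}.
\end{equation}
Finally, put
$$\theta_t(\ell)=\psi'(\ell)-w_t(\ell)\chi(W_t(\ell)).$$

The \emph{$X$-system} starts from a Poisson system with intensity $\mu\otimes1$ and generates events by the rules below. The process $X$ is defined from these events by $X(0)=\mu$ and \eqref{eq:X}, and $w$ is defined from them by \eqref{eq:w}.
\begin{enumerate}[(i)]
\item A particle at level $\ell$ rings with mark $z$ at rate $ye^{-yW_t(\ell)}\nu(\dd z)$. The ring is an event of size $z$ at the location of the particle. The particle has children there, whose levels form a Poisson process with intensity $yw_{t-}$ on $(\ell,\infty)$.
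\item Particles immigrate with intensity $\dd t\,(X(t)\otimes\theta_t^+)$. A particle at level $\ell$ is removed at rate $\theta_t^-(\ell)/w_t(\ell)$.
\item Events of size $z>1/2$ occur at rate $\nu(\dd z)X(t-)(\dd x)$, regardless of the particles. At such an event all particles are removed and replaced by a fresh Poisson system with intensity $X(t)\otimes w_t$.
\end{enumerate}

\begin{proposition}\label{pro:X}
The process $X$ is the $\Lambda$-Fleming-Viot process. Given the times, sizes and locations of its events up to time $t$, the particles at time $t$ form a Poisson system with intensity $X(t)\otimes w_t$.
\end{proposition}

\begin{proof}
Until the first event, all rates in (i) and (ii) are deterministic. By \eqref{eq:wdyn},
$$\cD w_t+\Big(\psi'+\int ye^{-yW_t}\nu(\dd z)\Big)w_t=\psi'-w_t\chi(W_t)=\theta_t .$$
This is \eqref{eq:filter} with $\iota=\theta^+$, $\kappa=\theta^-/w$ and $b=ye^{-yW}$. By Lemma \ref{le:filter}, the first ring has hazard measure
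$$\dd t\;X(t-)(\dd x)\;yw_{t-}(\ell)e^{-yW_{t-}(\ell)}\dd\ell\;\nu(\dd z).$$
For $z\leq1/2$, the factor depending on $\ell$ is the probability density of the lowest point of a Poisson process with intensity $yw_{t-}$. So events of size $z\leq1/2$ have the rate $\nu(\dd z)X(t-)(\dd x)$. Given the time, size and location of such an event, the levels of the parent and its children form a Poisson process with intensity $yw_{t-}$, independent of the other particles. By \eqref{eq:y} and \eqref{eq:wdyn}, the system just after the event is Poisson with intensity
$$(X(t-)+y\delta_x)\otimes w_{t-}=X(t)\otimes w_t.$$
For events of size $z>1/2$, the rate and the Poisson property hold by (iii). Now repeat the argument from one event to the next, conditionally on the earlier events.
\end{proof}

Put $u_t(\ell)=(W_t(\ell)/\ell-1)^+$.

\begin{lemma}\label{le:w}
For $t\leq1/4$ and $\ell>0$ we have $\E w_t(\ell)=1$, $\|w_t(\ell)\|_2\leq2$, and
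$$\|w_t(\ell)-1\|_2\leq\min\big\{3\sqrt t,\;5\psi'(\ell)^{-1/2}\big\},\qquad \|u_t(\ell)\|_2\leq10\,\psi'(\ell)^{-1/2}.$$
\end{lemma}

\begin{proof}
By Proposition \ref{pro:X}, the pairs $(t_j,z_j)$ form a Poisson process with intensity $\dd t\,\nu(\dd z)$. So $\cE_t/\cE_{(t-r)^+}$ has the law of $\cE_{r\wedge t}$. Moreover, $\E\cE_r=1$ and
$$\E\cE_r^2=\exp\Big(r\int y^2\nu(\dd z)\Big)\leq e^{4r}.$$
For $r\leq1/4$ this gives $\|\cE_r\|_2\leq2$ and $\|\cE_r-1\|_2\leq3\sqrt r$. The first two assertions follow from \eqref{eq:w}, and Minkowski's inequality gives
$$\|w_t(\ell)-1\|_2\leq3\int\sqrt{r\wedge t}\;\pi_\ell(\dd r).$$
The integral is at most $\sqrt t$. By \eqref{eq:tail}, it is also at most
$$\int_0^\infty\frac{\dd s}{1+s^2\psi'(\ell)}=\frac{\pi}{2}\,\psi'(\ell)^{-1/2}.$$
Finally, $\psi'(q)\geq(q/\ell)\psi'(\ell)$ for $q\leq\ell$, so that
$$\|u_t(\ell)\|_2\leq\frac5\ell\int_0^\ell\psi'(q)^{-1/2}\,\dd q\leq10\,\psi'(\ell)^{-1/2}.\qedhere$$
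\end{proof}

\subsection{Coupling of the two processes}
We run the two systems together. A particle belongs either to one system only or to both, and in the latter case it is called \emph{shared}. A shared particle has a single level and a single spatial path. Both systems start from the same Poisson system, all of whose particles are shared. Particles that are not shared follow the rules of their own system, and their children belong to that system only. The new particles in (ii) and (iii) belong to the $X$-system only. A shared particle removed by (ii) or (iii) stays in the $Y$-system.

For a shared particle at level $q$, put $b^Y=ze^{-zq}$ and $b^X=ye^{-yW_t(q)}$. It rings with mark $z$ in one of three ways.
\begin{itemize}
\item At rate $(b^Y-b^X)^+\nu(\dd z)$, it rings and has children in the $Y$-system only.
\item At rate $(b^X-b^Y)^+\nu(\dd z)$, it rings and has children in the $X$-system only.
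\item At rate $(b^X\wedge b^Y)\nu(\dd z)$, it rings in both systems. Its children form three independent Poisson families on $(q,\infty)$: shared children with intensity $z\wedge yw_{t-}$, children in the $Y$-system only with intensity $(z-yw_{t-})^+$, and children in the $X$-system only with intensity $(yw_{t-}-z)^+$.
\end{itemize}
In this joint dynamics each system has its original rates, which depend only on its own history. So there are finitely many rings in bounded time intervals, and Propositions \ref{pro:Y} and \ref{pro:X} apply to the two marginals.

Call a particle of the $Y$-system \emph{lost} if it is not shared. A \emph{founder} appears when a shared particle becomes lost, and when a lost particle is born to a shared parent. From that moment the founder and its future offspring evolve by the rules of the $Y$-system. Every lost particle belongs to exactly one of these families.

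\begin{lemma}\label{le:founder}
On the time interval $[0,1/4]$, the mean measure of the times and levels at which founders appear is at most
$$\big(195\sqrt{\psi'(\ell)}+12\big)\,\dd t\,\dd\ell.$$
\end{lemma}

\begin{proof}
The rate at which founders appear is a sum over the shared particles. We bound it by the same sum over all particles of the $X$-system. Each term depends only on the level of the particle and on the past events of $X$. By Proposition \ref{pro:X}, we may therefore replace the sum, under the expectation, by an integral against $w_t(q)\,\dd q$. Fix $t$ and $\ell$, drop the index $t$, and put $a=\psi'(\ell)$. We treat the three sources of founders in turn, using Lemma \ref{le:w} and the Cauchy-Schwarz inequality.

\emph{Removals.} Rule (iii) contributes at most $\nu((1/2,1])\,\E w(\ell)\leq4$, and rule (ii) at most $\E\theta^-(\ell)$. The function $s\mapsto s(1-e^{-sq})$ has derivative in $[0,2]$, so \eqref{eq:y} gives $\chi\leq\psi'+4$. By \eqref{eq:psi}, $\psi'(W(\ell))\leq a(1+u(\ell))$. Hence
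$$\theta^-(\ell)\leq a|w(\ell)-1|+aw(\ell)u(\ell)+4w(\ell).$$
Altogether, removals contribute at most $25\sqrt a+8$.

\emph{Rings in both systems.} These have $z\leq1/2$, so that $(z-yw(\ell))^+\leq z|1-w(\ell)|$. They contribute at most
$$\int_0^\ell\dd q\int\nu(\dd z)\,z^2e^{-zq}\,\E\big[w(q)|1-w(\ell)|\big]\leq10a^{-1/2}\int_0^\ell\psi''(q)\,\dd q=10\sqrt a.$$

\emph{Rings in the $Y$-system only.} These contribute at most
\begin{equation}\label{eq:third}
\int_0^\ell\dd q\int\nu(\dd z)\,z\,\E\big[w(q)\big(ze^{-zq}-ye^{-yW(q)}\big)^+\big].
\end{equation}
The part with $z>1/2$ is at most $\int_{(1/2,1]}z\,\nu(\dd z)\leq2$. For $z\leq1/2$, \eqref{eq:y} gives
$$\big(ze^{-zq}-ye^{-yW(q)}\big)^+\leq ze^{-zq}\big(yW(q)-zq\big)^+\leq2z^2qe^{-zq}\big(u(q)+z\big).$$
So the remaining part of \eqref{eq:third} is at most
$$\int_0^\ell\dd q\int\nu(\dd z)\,2z^3qe^{-zq}\big(20\psi'(q)^{-1/2}+z\big).$$
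We have $\int_0^\infty z^4qe^{-zq}\dd q=z^2$ and $zqe^{-zq}\leq e^{-zq/2}$. The last display is therefore at most
$$2+40\int_0^\ell\frac{\psi''(q/2)}{\sqrt{\psi'(q/2)}}\,\dd q=2+160\sqrt{\psi'(\ell/2)}.$$
Thus \eqref{eq:third} is at most $160\sqrt a+4$. Adding the three bounds proves the lemma.
\end{proof}

We can now prove the main result, which does not require Assumption \ref{as:finite}.

\begin{theorem}\label{th:main}
For every probability measure $\Lambda$ on $[0,1]$, every spatial motion and every $\mu\in M_1(E)$, the $\Lambda$-Fleming-Viot process $X$ and the associated superprocess $Y$, both started from $\mu$, can be defined on one probability space so that
$$\E\,\|X(t)-Y(t)\|\leq800\sqrt t\qquad\text{for all }t\geq0.$$
\end{theorem}

\begin{proof}
By Proposition \ref{pro:reduction} we may impose Assumption \ref{as:finite} and use the coupling above. The left side never exceeds $2$, so let $t\leq1/4$.

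Let $L_R$ be the number of lost particles with level at most $R$ at time $t$. Summing over the families of the founders and using Lemmas \ref{le:founder} and \ref{le:ancestor}, we obtain
$$\frac{\E L_R}{R}\leq\int_0^t\dd s\int_0^\infty\big(195\sqrt{\psi'(\ell)}+12\big)h^R_{t-s}(\ell)\,\dd\ell\leq390\sqrt t+12t\leq396\sqrt t.$$

Let $A_1,\dots,A_n$ be a Borel partition of $E$. Let $N_i^X$ and $N_i^Y$ count the particles of the two systems in $A_i\times(0,R]$ at time $t$. Then $\sum_i(N_i^Y-N_i^X)^+\leq L_R$. By Propositions \ref{pro:Y} and \ref{pro:X},
$$\E\Big|\frac{N_i^Y}{R}-Y(t)(A_i)\Big|\leq R^{-1/2},\qquad \E\Big|\frac{N_i^X}{R}-\frac{W_t(R)}{R}X(t)(A_i)\Big|\leq R^{-1/2}.$$
By Lemma \ref{le:w}, $\E|W_t(R)/R-1|\leq3\sqrt t$. Letting $R\to\infty$ gives
$$\E\sum_i\big(Y(t)(A_i)-X(t)(A_i)\big)^+\leq399\sqrt t.$$
Since $\E Y(t)(E)=1=X(t)(E)$, the sum of the negative parts has the same expectation. The theorem follows by monotone convergence along a refining sequence of partitions that generates the Borel $\sigma$-field.
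\end{proof}

\begin{remark}
The order $\sqrt t$ cannot be improved in general. For $\Lambda=\delta_0$ the total mass of $Y$ is a Feller diffusion, and every coupling satisfies
$$\E\|X(t)-Y(t)\|\geq\E|Y(t)(E)-1|\sim\sqrt{2t/\pi}\qquad\text{as }t\to0+.$$
For a finite measure $\Lambda$ of arbitrary mass, a linear change of time gives the bound $800\sqrt{\Lambda([0,1])\,t}$.
\end{remark}

\begin{example}
Let the spatial motion be the path-valued process of a Brownian motion started at $0$. Then $X(t)$ and $Y(t)$ are measures on $C([0,t],\R)$. Give this set the ultrametric
$$d_t(\omega,\omega')=t-\sup\{s\leq t:\ \omega=\omega'\text{ on }[0,s]\},\qquad\sup\emptyset=0.$$
Independent Brownian paths separate at once. So the distances between paths sampled from $X(t)$ are the coalescence times of the $\Lambda$-coalescent, truncated at $t$. Likewise $Y$ is the historical superprocess \cite{DP}, and $d_t$ records the genealogy of the branching population. By Theorem \ref{th:main} there is a random set $G$ of paths on which $X(t)$ and $Y(t)$ are equivalent, with
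$$\E\big[X(t)(G^c)+Y(t)(G^c)\big]\leq800\sqrt t.$$
Thus, for every $\Lambda$, the two genealogies become exactly isometric after a small mass is deleted from each.
\end{example}

\subsection{Transfer of almost sure properties}
Call $\cC\subset M(E)$ a \emph{closed class} if it is a Borel set for the weak topology and is closed for the norm $\|\cdot\|$. Put
$$\rho_{\cC}(m)=\inf\{\|m-m'\|:m'\in\cC\}.$$
The sets $\{\rho_\cC<a\}$ are analytic, so $\rho_\cC$ is universally measurable.

\begin{theorem}\label{th:transfer}
Let $\cC$ be a closed class, and consider the following statements.
\begin{enumerate}[(a)]
\item $\PP_\mu(Y(t)\in\cC)=1$ for all $\mu\in M_1(E)$ and $t>0$.
\item $\PP_\mu(X(t)\in\cC)=1$ for all $\mu\in M_1(E)$ and $t>0$.
\end{enumerate}
Then (a) implies (b). If $\cC$ is also closed under addition and contains every measure dominated by one of its elements, then (b) implies (a).
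\end{theorem}

\begin{proof}
Assume (a). Theorem \ref{th:main} gives $\E_\mu\rho_\cC(X(s))\leq800\sqrt s$ for all $\mu\in M_1(E)$ and $s>0$. By the Markov property at time $t-s$, we get $\E_\mu\rho_\cC(X(t))\leq800\sqrt s$ for every $s\in(0,t)$. Hence $\rho_\cC(X(t))=0$ almost surely, which is (b).

Under the additional hypotheses $\rho_\cC$ is subadditive. It is also monotone, since $\|m_1-m_1\wedge m'\|\leq\|m-m'\|$ when $m_1\leq m$. By the branching property, the superprocess started from $m\neq0$ is dominated by a sum of $\lceil m(E)\rceil$ superprocesses started from $m/m(E)$. So (b), Theorem \ref{th:main} and the Markov property give
$$\E_\mu\rho_\cC(Y(t))\leq800\sqrt s\;\E_\mu\lceil Y(t-s)(E)\rceil\leq1600\sqrt s.$$
Letting $s\to0+$ proves (a).
\end{proof}

For example, on $\R^d$ the equivalence applies to the absolutely continuous measures and to the singular measures.

\subsection{Exact gauges for $\Lambda$-Fleming-Viot process with Brownian spatial motion}
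From now on the motion is Brownian motion in $\R^d$, and $B(x,r)$ is the closed ball. A \emph{gauge} is a positive continuous nondecreasing function $g$ on some interval $(0,r_0]$, with $g(0+)=0$. For $m\in M(\R^d)$ put
$$\overline D_gm(x)=\limsup_{r\to0+}\frac{m(B(x,r))}{g(r)},\qquad \underline D_gm(x)=\liminf_{r\to0+}\frac{m(B(x,r))}{g(r)}.$$
For $a\in[0,\infty]$, let $\overline\cC(g,a)$ be the class of measures $m$ with $\overline D_gm=a$ at $m$-almost every point. Define $\underline\cC(g,a)$ in the same way from $\underline D_g$.

\begin{lemma}\label{le:closed}
Both $\overline\cC(g,a)$ and $\underline\cC(g,a)$ are closed classes. They are stable under restriction to Borel sets and under finite sums of mutually singular measures.
\end{lemma}

\begin{proof}
The limits can be taken along rational $r$, so the classes are Borel. By the Besicovitch differentiation theorem \cite[Chapter 2]{Mat}, for any $m,m'\in M(\R^d)$ the ratio $m'(B(x,r))/m(B(x,r))$ converges $m$-almost everywhere to the density of the absolutely continuous part of $m'$ with respect to $m$. This gives the two stability properties.

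Now let $m_n\in\overline\cC(g,a)$ and $\|m_n-m\|\to0$. Let $f_n$ be the density of the absolutely continuous part of $m_n$ with respect to $m$. On $\{f_n>0\}$ we have $m\ll m_n$, so $f_n\overline D_gm=a$ holds $m$-almost everywhere on this set. Since $f_n\to1$ in $L^1(m)$, it follows that $m\in\overline\cC(g,a)$. The same argument applies to lower densities.
\end{proof}

We first transfer a theorem on occupation measures. Write
$$O_X(s,t)=\int_s^tX(r)\,\dd r,\qquad O_Y(s,t)=\int_s^tY(r)\,\dd r.$$
Suppose that
\begin{equation}\label{eq:rv}
\psi\text{ is regularly varying at $\infty$ with index }\beta\in(1,2],\qquad d>\frac{2\beta}{\beta-1},
\end{equation}
and put
$$g_\psi(r)=\frac{\log\log(1/r)}{\phi^{-1}\big((r^{-1}\log\log(1/r))^2\big)},\qquad\text{where }\phi=\psi'\circ\psi^{-1}.$$
Under hypotheses that include \eqref{eq:rv}, Duhalde and Duquesne \cite{DD} proved that $O_Y(0,\infty)$ is a deterministic multiple of the $g_\psi$-packing measure on the range of $Y$. We use the density form of their result: there is $c_{d,\psi}\in(0,\infty)$ such that, for every finite initial measure,
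\begin{equation}\label{eq:DD}
O_Y(0,\infty)\in\underline\cC(g_\psi,c_{d,\psi})\quad\text{almost surely}.
\end{equation}

\begin{theorem}\label{th:packing}
Assume \eqref{eq:rv}. For every $\mu\in M_1(\R^d)$ and $T>0$, we have $\PP_\mu$-almost surely
$$\liminf_{r\to0+}\frac1{g_\psi(r)}\int_0^TX(t)(B(x,r))\,\dd t=c_{d,\psi}\qquad\text{for $O_X(0,T)$-almost every }x.$$
\end{theorem}

\begin{proof}
Let $\cC_0$ be the closed class of measures that are singular with respect to Lebesgue measure, and let $\cC_1=\underline\cC(g_\psi,c_{d,\psi})$. The gauge $g_\psi$ is regularly varying with index $2\beta/(\beta-1)<d$, so $\cC_1\subset\cC_0$.

By \eqref{eq:DD}, $O_Y(0,s)$ is carried by a Lebesgue null set. This set can be chosen measurably from the past at time $s$, as the set where $O_Y(0,s)$ has infinite Lebesgue density. Given that past, the mean measure of $O_Y(s,\infty)$ is absolutely continuous. Hence $O_Y(0,s)$ and $O_Y(s,\infty)$ are mutually singular, and Lemma \ref{le:closed} gives $O_Y(0,s)\in\cC_1$ almost surely.

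Put $O_j=O_X((j-1)T/n,\,jT/n)$ for $1\leq j\leq n$. Integrating Theorem \ref{th:main} in time and using the Markov property, we obtain
\begin{equation}\label{eq:pieces}
\E_\mu\sum_{j=1}^n\rho_{\cC_i}(O_j)\leq800\,T\sqrt{T/n},\qquad i=0,1.
\end{equation}
Since $\rho_{\cC_0}$ is subadditive, letting $n\to\infty$ shows that $O_X(0,T)\in\cC_0$ almost surely.

The argument used for $Y$ now shows that $O_1,\dots,O_n$ are carried by disjoint Borel sets $A_1,\dots,A_n$. If $m_1,\dots,m_n\in\cC_1$, then $\sum_jm_j|_{A_j}\in\cC_1$ by Lemma \ref{le:closed}, and its distance from $O_X(0,T)$ is at most $\sum_j\|O_j-m_j\|$. Thus $\rho_{\cC_1}(O_X(0,T))\leq\sum_j\rho_{\cC_1}(O_j)$. Letting $n\to\infty$ in \eqref{eq:pieces} completes the proof.
\end{proof}

\begin{remark}
By the density theorem for packing measures \cite{Edgar}, $O_X(0,T)$ is a deterministic multiple of the $g_\psi$-packing measure restricted to a Borel set. We do not claim that this set can be taken to be the whole closed range. For the Beta$(2-\beta,\beta)$-coalescent with $1<\beta<2$, and for Kingman's coalescent with $\beta=2$,
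$$g_\psi(r)\sim C\,r^{2\beta/(\beta-1)}\big(\log\log(1/r)\big)^{-(\beta+1)/(\beta-1)}.$$
\end{remark}

We turn to Hausdorff measures at a fixed time. Suppose that for some $\beta\in(1,2)$,
\begin{equation}\label{eq:beta}
cz^{2-\beta}\leq\Lambda([0,z])\leq Cz^{2-\beta}\quad\text{for }0<z\leq1,\qquad d>\frac2{\beta-1}.
\end{equation}
The first condition holds for the Beta$(2-\beta,\beta)$ distribution. The following test is the counterpart of one for the level sets of stable trees; see Duquesne \cite{Duq}. Theorem \ref{th:transfer} allows us to prove it with the Palm formula for superprocesses.

\begin{theorem}\label{th:hausdorff}
Assume \eqref{eq:beta}, and let $g$ be a gauge. For every $\mu\in M_1(\R^d)$ and $t>0$, we have $\PP_\mu$-almost surely, for $X(t)$-almost every $x$,
$$\limsup_{r\to0+}\frac{X(t)(B(x,r))}{g(r)}=
\begin{cases}0&\text{if }\int_{0+}r\,g(r)^{1-\beta}\dd r<\infty,\\[1mm]
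\infty&\text{if }\int_{0+}r\,g(r)^{1-\beta}\dd r=\infty.\end{cases}$$
\end{theorem}

\begin{proof}
By Theorem \ref{th:transfer} and Lemma \ref{le:closed}, it suffices to prove the statement for $Y(t)$. Put $\alpha=2/(\beta-1)$, $r_n=2^{-n}$ and $p_n=r_n^2g(r_n)^{1-\beta}$. The integral is finite if and only if $\sum_np_n<\infty$. By \eqref{eq:beta} we have $\Lambda(\{0\})=0$ and
\begin{equation}\label{eq:betapsi}
\psi'(q)\leq Cq^{\beta-1}\ \text{ for all }q\geq0,\qquad \int_{[a,1]}z\,\nu(\dd z)\geq ca^{1-\beta}\ \text{ for small }a>0.
\end{equation}
The first bound follows from $\psi'(q)\leq\int(q\wedge z^{-1})\Lambda(\dd z)$. The second follows by integrating over $[a,Ka]$ with $K$ large.

Let $\xi$ be a Brownian motion with initial law $\mu$. Differentiating \eqref{eq:V} and using the Feynman-Kac formula gives the standard Palm identity
$$\E_\mu\big[\langle Y(t),f_1\rangle e^{-\langle Y(t),f\rangle}\big]
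=e^{-\langle\mu,V_tf\rangle}\,\E\Big[f_1(\xi_t)\exp\Big(-\int_0^t\psi'\big(V_sf(\xi_{t-s})\big)\dd s\Big)\Big].$$
Here $\psi'(V_sf(x))=\int z\,\nu(\dd z)\,\E_{z\delta_x}[1-e^{-\langle Y(s),f\rangle}]$. Put $\zeta_s=\xi_{t-s}-\xi_t$, which is a Brownian motion started at $0$. Given $\xi$, let $(s_i,z_i,m_i)$ be the points of a Poisson process with intensity
$$\mathbf 1_{\{0<s<t\}}\,\dd s\;z\,\nu(\dd z)\;\PP_{z\delta_{\zeta_s}}(Y(s)\in\dd m),$$
and put $\Theta=\sum_im_i$. The Palm identity shows that, under $\PP_\mu(\dd\omega)Y(t)(\dd x)$, the function $r\mapsto Y(t)(B(x,r))$ has the law of
$$r\mapsto\Theta(B(0,r))+Y'(B(\xi_t,r)),$$
where $Y'$ is an independent copy of $Y(t)$.

\emph{Convergent case.} For $f=a^{-1}\mathbf 1_{B(0,r)}$ we have $V_sf\leq P_sf\leq a^{-1}(1\wedge Cr^ds^{-d/2})$. Since $d(\beta-1)>2$, \eqref{eq:betapsi} gives
$$(1-e^{-1})\,\PP\big(\Theta(B(0,r))\geq a\big)\leq\E\big[1-e^{-\langle\Theta,f\rangle}\big]\leq\int_0^t\psi'\big(\sup_xV_sf(x)\big)\dd s\leq Cr^2a^{1-\beta}.$$
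Take $r=r_{n-1}$ and $a=\epsilon g(r_n)$, with $\epsilon>0$ arbitrary. The Borel-Cantelli lemma shows that $\Theta(B(0,r_{n-1}))/g(r_n)\to0$ almost surely. Also, $\E Y'(B(\xi_t,r))\leq Ct^{-d/2}r^d$, and $g(r_n)\geq r_n^\alpha$ for large $n$ because $p_n\to0$. As $d>\alpha$, it follows that $Y'(B(\xi_t,r_{n-1}))/g(r_n)\to0$ almost surely. By monotonicity in $r$, the upper density is $0$.

\emph{Divergent case.} Replacing $g(r)$ by $g(r)\vee r^\alpha$ replaces $p_n$ by $p_n\wedge1$ and can only decrease the upper density. So assume $g(r)\geq r^\alpha$.

Let $|x|\leq r$, $0<s\leq r^2$ and $z\geq r^\alpha$. Then $P_s\mathbf 1_{B(0,r)}(x)\geq p$ for some $p=p(d)>0$. By \eqref{eq:V} and \eqref{eq:betapsi},
$$zV_s\big(\epsilon z^{-1}\mathbf 1_{B(0,r)}\big)(x)\geq\epsilon p-zs\,\psi(\epsilon/z)\geq\epsilon p-C\epsilon^\beta\geq\epsilon p/2$$
for a small fixed $\epsilon>0$. Markov's inequality then gives
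\begin{equation}\label{eq:cluster}
\PP_{z\delta_x}\big(Y(s)(B(0,r))>pz/4\big)\geq1-e^{-\epsilon p/4}.
\end{equation}

Fix $K\geq1$. Let $N_n$ be the number of indices $i$ such that
$$r_{n+1}^2<s_i\leq r_n^2,\qquad z_i\geq Kg(r_n),\qquad m_i(B(0,r_n))>pz_i/4.$$
Given $\zeta$, these are independent Poisson variables. By \eqref{eq:betapsi} and \eqref{eq:cluster}, for large $n$ the conditional mean of $N_n$ is at least $c_Kp_n\mathbf 1_{F_n}$, where $F_n=\{\sup_{s\leq r_n^2}|\zeta_s|\leq r_n\}$. By scaling, $\PP(F_n)$ equals a constant $c_0>0$.

Let $\Sigma=\sum_np_n\mathbf 1_{F_n}$. If $\Sigma$ were almost surely finite, we could choose $M$ with $\PP(\Sigma>M)\leq c_0/2$, and then
$$M\geq\E[\Sigma;\,\Sigma\leq M]\geq\frac{c_0}2\sum_np_n=\infty.$$
So $\Sigma=\infty$ with positive probability, and hence almost surely by Blumenthal's zero-one law. It follows that $N_n\geq1$ infinitely often, and so $\overline D_g\Theta(0)\geq pK/4$ almost surely. Since $K$ is arbitrary, the proof is complete.
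\end{proof}

\begin{corollary}
Assume \eqref{eq:beta}. Let $g$ be a gauge with $g(2r)\leq Cg(r)$, and let $\mathcal H^g$ be the corresponding Hausdorff measure. Fix $t>0$.
\begin{enumerate}[(a)]
\item If $\int_{0+}r\,g(r)^{1-\beta}\dd r<\infty$, then almost surely $X(t)$ vanishes on every Borel set of finite $\mathcal H^g$-measure.
\item Otherwise, $X(t)$ is almost surely carried by a set of zero $\mathcal H^g$-measure.
\end{enumerate}
In particular, almost surely $X(t)$ is not a constant multiple of $\mathcal H^g$ restricted to its support, or to any other Borel set.
\end{corollary}

\begin{proof}
By the density theorem of Rogers and Taylor \cite{RT}, for $m\in M(\R^d)$, Borel $A$ and $0<a<\infty$,
$$m\big(A\cap\{\overline D_gm<a\}\big)\leq Ca\,\mathcal H^g(A),\qquad \mathcal H^g\big(\{\overline D_gm>a\}\big)\leq Ca^{-1}m(\R^d).$$
Apply Theorem \ref{th:hausdorff}, letting $a\to0$ in case (a) and $a\to\infty$ in case (b).
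\end{proof}

For $g(r)=r^{2/(\beta-1)}(\log(1/r))^b$, case (a) holds exactly when $b>1/(\beta-1)$.

\appendix
\section{Approximation by finite reproduction rates}

\begin{proof}[Proof of Proposition \ref{pro:reduction}]
Let $\Lambda_j$ be the image of $\Lambda$ under $z\mapsto z\vee j^{-1}$. It satisfies Assumption \ref{as:finite}, and $\Lambda_j\to\Lambda$ weakly. Let $(X_j,Y_j)$ be a coupling for $\Lambda_j$ that satisfies \eqref{eq:main}. We first check that each marginal converges. Fix finitely many times $t_i$ and Borel sets $A_i$.

For a bounded Borel function $f$ on $E^n$, let $T_tf(x_1,\dots,x_n)$ be the mean of $f$ at the leaves of the forest in Section \ref{sec:def}, when the $k$th root is placed at $x_k$. Then
$$\E_\mu\langle X(t)^{\otimes n},f\rangle=\langle\mu^{\otimes n},T_tf\rangle.$$
The finitely many rates $\lambda_{b,k}$ with $b\leq n$ converge as $j\to\infty$. So the law of the forest converges in total variation, and the corresponding operators converge to $T_t$ in operator norm. By the Markov property, all mixed moments of $(X_j(t_i)(A_i))_i$ converge to those of $(X(t_i)(A_i))_i$. These vectors are bounded, so they converge in law.

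The mechanisms $\psi_j$ converge to $\psi$ locally uniformly, and $\psi'\leq K$ on $[0,K]$. If $0\leq f,f_j\leq K$, then \eqref{eq:V} and Gronwall's lemma give
$$\sup_E|V^{(j)}_tf_j-V_tf|\leq e^{Kt}\Big(\sup_E|f_j-f|+t\sup_{[0,K]}|\psi_j-\psi|\Big).$$
By the Markov property, the Laplace transform of $(Y_j(t_i)(A_i))_i$ converges to that of $(Y(t_i)(A_i))_i$.

Let $\mathcal A$ be a countable algebra generating the Borel $\sigma$-field of $E$. The arrays
$$\big(X_j(t)(A),\,Y_j(t)(A)\big)_{t\in\mathbb Q_+,\,A\in\mathcal A}$$
are tight in the product topology. By the above, any subsequential limit is a coupling of the corresponding arrays of $X$ and $Y$. These arrays determine the right continuous processes measurably, so we obtain a coupling of $X$ and $Y$.

For rational $t$ and a finite partition $(A_i)$ of $E$ in $\mathcal A$, Fatou's lemma gives
$$\E\sum_i|X(t)(A_i)-Y(t)(A_i)|\leq800\sqrt t.$$
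Refining the partition yields \eqref{eq:main} for rational $t$. The total variation norm is lower semicontinuous under weak convergence. So right continuity and Fatou's lemma extend \eqref{eq:main} to all $t\geq0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBL10} J. Berestycki, N. Berestycki and V. Limic, The $\Lambda$-coalescent speed of coming down from infinity, \emph{Ann. Probab.} 38 (2010), 207--233.
\bibitem{BBL14} J. Berestycki, N. Berestycki and V. Limic, A small-time coupling between $\Lambda$-coalescents and branching processes, \emph{Ann. Appl. Probab.} 24 (2014), 449--475.
\bibitem{BBS} J. Berestycki, N. Berestycki and J. Schweinsberg, Beta-coalescents and continuous stable random trees, \emph{Ann. Probab.} 35 (2007), 1835--1887.
\bibitem{BLG} J. Bertoin and J.-F. Le Gall, Stochastic flows associated to coalescent processes III: Limit theorems, \emph{Illinois J. Math.} 50 (2006), 147--181.
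\bibitem{Seven} M. Birkner, J. Blath, M. Capaldo, A. Etheridge, M. M\"ohle, J. Schweinsberg and A. Wakolbinger, Alpha-stable branching and Beta-coalescents, \emph{Electron. J. Probab.} 10 (2005), 303--325.
\bibitem{Blath} J. Blath, Measure-valued processes, self-similarity and flickering random measures, in \emph{Fractal Geometry and Stochastics IV}, Birkh\"auser, 2009, 175--196.
\bibitem{DH} D. A. Dawson and K. J. Hochberg, Wandering random measures in the Fleming-Viot model, \emph{Ann. Probab.} 10 (1982), 554--580.
\bibitem{DP} D. A. Dawson and E. A. Perkins, Historical processes, \emph{Mem. Amer. Math. Soc.} 93 (1991), no. 454.
\bibitem{DK} P. Donnelly and T. G. Kurtz, Particle representations for measure-valued population models, \emph{Ann. Probab.} 27 (1999), 166--205.
\bibitem{DD} X. Duhalde and T. Duquesne, Exact packing measure of the range of $\psi$-super Brownian motions, \emph{Probab. Theory Related Fields} 167 (2017), 201--252.
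\bibitem{Duq} T. Duquesne, Packing and Hausdorff measures of stable trees, in \emph{L\'evy Matters I}, Lecture Notes in Math. 2001, Springer, 2010, 93--136.
\bibitem{Edgar} G. A. Edgar, Centered densities and fractal measures, \emph{New York J. Math.} 13 (2007), 33--87.
\bibitem{EK} A. M. Etheridge and T. G. Kurtz, Genealogical constructions of population models, \emph{Ann. Probab.} 47 (2019), 1827--1910.
\bibitem{EM} A. Etheridge and P. March, A note on superprocesses, \emph{Probab. Theory Related Fields} 89 (1991), 141--147.
\bibitem{HZ} T. Hughes and X. Zhou, Instantaneous support propagation for $\Lambda$-Fleming-Viot processes, \emph{Stochastic Process. Appl.} 155 (2023), 535--560.
\bibitem{KR} T. G. Kurtz and E. R. Rodrigues, Poisson representations of branching Markov and measure-valued branching processes, \emph{Ann. Probab.} 39 (2011), 939--984.
\bibitem{Li} Z. Li, \emph{Measure-Valued Branching Markov Processes}, Springer, 2011.
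\bibitem{LZ1} H. Liu and X. Zhou, The compact support property for the $\Lambda$-Fleming-Viot process with underlying Brownian motion, \emph{Electron. J. Probab.} 17 (2012), no. 73.
\bibitem{LZ2} H. Liu and X. Zhou, Some support properties for a class of $\Lambda$-Fleming-Viot processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 1076--1101.
\bibitem{LZ3} H. Liu and X. Zhou, Exact modulus of continuities for $\Lambda$-Fleming-Viot processes with Brownian spatial motion, arXiv:2206.08840.
\bibitem{LZ4} H. Liu and X. Zhou, Speed of coming down from infinity for $\Lambda$-Fleming-Viot initial support, arXiv preprint, June 2025.
\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem{P89} E. A. Perkins, The Hausdorff measure of the closed support of super-Brownian motion, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 25 (1989), 205--224.
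\bibitem{P92} E. A. Perkins, Conditional Dawson-Watanabe processes and Fleming-Viot processes, in \emph{Seminar on Stochastic Processes 1991}, Birkh\"auser, 1992, 143--156.
\bibitem{Pit} J. Pitman, Coalescents with multiple collisions, \emph{Ann. Probab.} 27 (1999), 1870--1902.
\bibitem{RT} C. A. Rogers and S. J. Taylor, Functions continuous and singular with respect to a Hausdorff measure, \emph{Mathematika} 8 (1961), 1--31.
\bibitem{Sag} S. Sagitov, The general coalescent with asynchronous mergers of ancestral lines, \emph{J. Appl. Probab.} 36 (1999), 1116--1125.
\end{thebibliography}

\end{document}
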